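\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{\bf Generic ground spaces by contraction:\\ Shearer's bound in bounded local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
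We study the ground space of a generic local Hamiltonian, whose projectors have prescribed supports and ranks but are otherwise random. The quantum Shearer bound is a lower bound on the relative dimension of this space in terms of an independence polynomial. He, Li, Sun and Zhang proved that the bound is attained up to error $\eps$ once the local dimension $d$ is doubly exponential in the number of projectors. They asked whether a polynomial dimension suffices.

We answer this question affirmatively, with a bound that does not depend on the Hamiltonian at all. The proof resembles the generic contraction method of Johnston, Lovitz and Vijayaraghavan. Our results are the following:
\begin{itemize}
\item Shearer's bound is attained up to error $\eps$ whenever $d\ge 12\eps^{-3}\ln(1/\eps)$, for every interaction hypergraph and all ranks. A dimension of order $1/\eps$ is necessary.
\item Shearer's formula is \emph{exact} unless the relative ranks are within $1/d$ of the boundary of Shearer's region. The width $1/d$ is optimal up to $2/d^2$.
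\end{itemize}
As applications, we locate the frustration threshold of generic lattice Hamiltonians to within $1/d$, and show that computing the generic ground-state degeneracy is \#P-hard, already for two-local rank-one projectors with $d=4$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Consider $n$ qudits of dimensions $d_1,\dots,d_n$. For $S\subseteq[n]$, let $\Hi_S=\bigotimes_{j\in S}\C^{d_j}$ and $D_S=\dim\Hi_S$. An \emph{instance} specifies these dimensions and $m$ \emph{constraints}. Constraint $c\in[m]$ has a non-empty support $S_c\subseteq[n]$, a rank $\rho_c\in\{0,\dots,D_{S_c}\}$, and a \emph{relative rank} $r_c=\rho_c/D_{S_c}$. A Hamiltonian for the instance is a sum $\sum_c\Pi_c$, where $\Pi_c$ is a projector of rank $\rho_c$ on $\Hi_{S_c}$, tensored with the identity on the other qudits. Its zero-energy ground space is
\[
\K=\bigcap_{c\in[m]}\ker\Pi_c\subseteq\Hi_{[n]},
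\]
and the Hamiltonian is \emph{frustration-free} if $\K\ne\{0\}$. Deciding whether this is so is the quantum satisfiability problem, which is $\mathrm{QMA}_1$-complete in the worst case~\cite{Bra11}.

If the projectors are independent and Haar-random, then $\dim\K$ almost surely takes its smallest possible value~\cite{LMSS10}. We write $R$ for the corresponding \emph{generic relative dimension} $\dim\K/D_{[n]}$. It depends only on the instance.

The best general lower bound on $R$ comes from the Lov\'asz local lemma. For $p\in[0,\infty)^m$, define the \emph{independence polynomial}
\[
I(p)=\sum_{F}(-1)^{|F|}\prod_{c\in F}p_c,
\]
where $F$ ranges over the sets of constraints with pairwise disjoint supports. \emph{Shearer's region} $\Sh$ consists of those $p$ for which $I$ is positive at $p$ and at every vector obtained from $p$ by setting some coordinates to zero~\cite{She85}. Let $I^+(p)=I(p)$ for $p\in\Sh$, and $I^+(p)=0$ otherwise. Strengthening the quantum local lemma of~\cite{AKS12}, Sattath, Morampudi, Laumann and Moessner~\cite{SMLM16} proved that every Hamiltonian for the instance satisfies
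\begin{equation}\label{eq:shearer}
\dim\K/D_{[n]}\ge I^+(r).
\end{equation}
They conjectured that this bound becomes tight for large qudits.

He, Li, Sun and Zhang~\cite{HLSZ19} proved the conjecture. Throughout, let $d=\min_j d_j$. They showed that $R\le I^+(r)+\eps$ when
\[
d\ge n\,t^{\,1+8m4^m},\qquad t=\lceil(2m+1)/\eps\rceil .
\]
They also showed that for rational $r\in\Sh$, equality $R=I(r)$ holds for \emph{some} choice of dimensions bounded by $q^{8+4^m}$, where $q$ is the product of the denominators of the $r_c$. These dimensions grow very quickly with the system, and their paper leaves the following question open.

\begin{problem}[{\cite[Section 1.1.1]{HLSZ19}}]\label{prob}
How large must $d$ be for Shearer's bound to be tight? In particular, can the required dimension be bounded polynomially in terms of the relative ranks?
\end{problem}

The question matters in two settings:
\begin{itemize}
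\item In many-body physics, the local dimension stays fixed while the system grows. A bound that grows with $m$ does not determine the ground-state entropy in this limit.
\item In complexity theory, an identity between $R$ and $I(r)$ would transfer algorithms and hardness results for the independence polynomial to generic Hamiltonians. This requires qudits of reasonable size.
\end{itemize}

\subsection{Our results}

Let $\theta_c=1/\min_{j\in S_c}d_j$, so that $\theta_c\le1/d$. We write $p_+$ for the coordinatewise positive part of a vector $p$. Our first result shows that finite local dimension costs at most a shift of the relative ranks by $\theta$.

\begin{theorem}\label{thm:window}
For every instance, the following hold.
\begin{enumerate}[(a)]
\item $I^+(r)\le R\le I^+\big((r-\theta)_+\big)$. In particular, $R=0$ if $(r-\theta)_+\notin\Sh$.
\item If $r+\theta\in\Sh$, then $R=I(r)$.
\end{enumerate}
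\end{theorem}

The shift does not depend on the number of constraints, their locality, or the degrees of the hypergraph. By Lemma~\ref{lem:Iplus}(a) below, part (b) applies whenever $r\in\Sh$ and $d>m/I(r)$. Since $I(r)\ge1/q$, equality holds for \emph{all} dimensions with $d>mq$, in place of some dimensions up to $q^{8+4^m}$.

Theorem~\ref{thm:window}(a) gives no information about constraints with $r_c<\theta_c$, such as rank-one projectors on several qudits. Our second result covers these as well, and resolves Problem~\ref{prob}.

\begin{theorem}\label{thm:eps}
Let $\eps\in(0,1/2]$, and let $r_{\min}$ be the smallest non-zero relative rank of an instance. If
\[
d\ \ge\ \min\Big\{\frac m\eps,\ \ \frac1{\eps\,r_{\min}},\ \ \frac{12\ln(1/\eps)}{\eps^3}\Big\},
\]
then $I^+(r)\le R\le I^+(r)+\eps$.
\end{theorem}

Both theorems remain true if each $\Pi_c$ projects onto the span of $\rho_c$ random \emph{product} vectors, and we prove the two versions together. For Haar-random projectors, the following examples show how much room is left for improvement.

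\begin{prop}\label{prop:sharp}
Consider two-local instances in which every qudit has dimension $d$.
\begin{enumerate}[(a)]
\item Each part of Theorem~\ref{thm:window} becomes false if $\theta_c=1/d$ is replaced by a non-negative number smaller than $1/d-2/d^2$.
\item There are instances with $I^+(r)=0$ and $R\ge(1/2-o(1))/d$ as $d\to\infty$.
\end{enumerate}
\end{prop}

Thus the smallest dimension that guarantees error $\eps$ for all instances lies between $\Omega(1/\eps)$ and $O(\eps^{-3}\log(1/\eps))$. We do not determine the exponent.

\subsection{Frustration thresholds}

Fix a possibly infinite $k$-uniform hypergraph $G$, such as a lattice. Let $p_*(G)$ be the supremum of the numbers $p$ for which $(p,\dots,p)$ lies in Shearer's region of every finite sub-hypergraph. This is the hard-core singularity of $G$; values for many lattices are collected in~\cite{SMLM16}.

\begin{cor}\label{cor:lattice}
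Place a qudit of dimension $d$ on each vertex of $G$ and a generic projector of relative rank $r$ on each edge. If $r<p_*(G)-1/d$, then every finite sub-hypergraph has $R=I(r,\dots,r)>0$. If $r>p_*(G)+1/d$, then some finite sub-hypergraph has $R=0$, and so does every finite sub-hypergraph containing it.
\end{cor}

In the first case, one fixed local dimension makes the ground-state degeneracy equal to a hard-core partition function at every system size. Section~\ref{sec:lattice} makes the threshold explicit for regular hypergraphs of large girth.

\subsection{Counting ground states}

For small ranks, our method gives an exact formula under a condition on degrees alone.

\begin{cor}\label{cor:small}
If $\sum_{c:\,j\in S_c}\rho_c\le d_j$ for every qudit $j$, then $R=I(r)$.
\end{cor}

For two-local rank-one projectors on qubits, the generic degeneracy has a simple closed form~\cite{BMR10}. Slightly larger qudits behave very differently.

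\begin{cor}\label{cor:hard}
It is \#P-hard, under Turing reductions, to compute the generic value of $\dim\K$ for rank-one projectors on the edges of a graph of maximum degree $4$, with qudits of dimension $4$.
\end{cor}

\subsection{Technical overview}

We take the language of contractions from the genericity argument of Johnston, Lovitz and Vijayaraghavan~\cite{JLV23} for linear sections of varieties. They need certain tensors built from generic vectors to be independent, but have no explicit example to point to. Instead they contract along one generic vector, bound the dimension that survives the contraction, and induct on the order of the tensors. Their dimension bound~\cite[Lemma 17]{JLV23} comes from averaging over a basis of contractions. Our induction for Theorem~\ref{thm:window} also removes one tensor factor at a time, and a non-symmetric form of their bound follows from the convexity lemma that we use for Theorem~\ref{thm:eps}.

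\subsubsection{Contracting one qudit at a time}

A projector of rank $\ell$ on a set $S$ of qudits imposes $\ell$ contractions. They map the current ground space into $\ell$ copies of the ground space of the constraints that avoid $S$. We track two integers: a number $\mu$ of contractions that can be jointly surjective, and a number $\nu$ that can be jointly injective.

To compute them, we remove a qudit $j\in S$ and divide its $d_j$ basis vectors among the constraints acting on it. On each basis vector, a constraint becomes a list of contractions of lower order, to which the induction hypothesis applies. The result is the usual recursion for ratios of independence polynomials, with each term rounded up for $\mu$ and rounded down for $\nu$. Rounding changes a term by at most one basis vector, which is no worse than changing $r_c$ by $1/d_j$. Since the recursion is monotone, this one change of $r$ absorbs the rounding errors at every depth.

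\subsubsection{Removing the dependence on the instance}

Rounding can discard a constraint of very small relative rank altogether. To avoid this, we observe that $R$ is convex in each rank separately. We may therefore replace each small constraint, independently, by a larger one that is present only with small probability. If the expected ranks are unchanged, the expected value of $R$ can only increase. Theorem~\ref{thm:window} is accurate for the resulting instance, and a second-moment estimate shows that $I^+$ barely moves.

\paragraph{Comparison to the construction of He et al.}
The proof in~\cite{HLSZ19} is also an induction that splits a qudit among the constraints acting on it, and we owe this device to that work. There, the dimensions are enlarged until all the splittings can be carried out exactly. Here the dimensions are given. We carry only surjectivity and injectivity through the induction, and these properties tolerate rounding in the appropriate direction.

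\subsection{Related work on generic Hamiltonians}

Generic ground spaces were studied on chains in~\cite{MFG+10} and on trees in~\cite{CM12}. Morampudi and Laumann~\cite{ML19} obtained tightness of Shearer's bound for a large class of hypergraphs in the limit of large local dimension. To our knowledge, the bounds of~\cite{HLSZ19} were the best available for arbitrary hypergraphs. Classically, Shearer's bound is in general not tight for events generated by independent variables~\cite{HLL+17}, and the same is true for commuting projectors~\cite{HLSZ19}.

A separate line of work bounds the satisfiability threshold of random instances on qubits~\cite{LMSS10,BMR10,AKS12}. The recent drift bound of Ravelomanana~\cite{Rav26} belongs to this line. Our results concern arbitrary hypergraphs and do not address that threshold. The recursions for the independence polynomial in Section~\ref{sec:prelim} are standard; see~\cite{SS05}.

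\paragraph{Outline}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:recursion} defines the integer recursion and relates it to contractions. Section~\ref{sec:proofs} proves Theorems~\ref{thm:window} and~\ref{thm:eps}. The applications are in Sections~\ref{sec:lattice} and~\ref{sec:count}, and Proposition~\ref{prop:sharp} is proved in Appendix~\ref{app}.

\section{Mathematical preliminaries}\label{sec:prelim}

We write $W-j$ for $W\setminus\{j\}$. A constraint $c$ is \emph{inside} $W\subseteq[n]$ if $S_c\subseteq W$. For $j\in W$, let
\[
C(W,j)=\{c: j\in S_c\subseteq W\}.
\]

\subsection{Contractions and genericity}

A \emph{covector on $S$} is an element $v\in\Hi_S^*$. It is a \emph{product covector} if it is a tensor product of covectors on the individual qudits. We allow the zero covector, and a covector on $\emptyset$ is a scalar. For $S\subseteq W$ and $\psi\in\Hi_W$, the \emph{contraction} $v\hook\psi\in\Hi_{W\setminus S}$ is obtained by applying $v$ to the factors in $S$.

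We describe constraint $c$ by $\rho_c$ covectors on $S_c$. A state satisfies the constraint if its contraction with each of them is zero. All covectors are drawn independently, from one of two models:
\begin{itemize}
\item Each covector is a standard complex Gaussian. This gives Haar-random projectors.
\item Each covector is a tensor product of independent standard complex Gaussians.
\end{itemize}

\begin{fact}\label{fact:generic}
In either model, let $M(v)$ be a matrix whose entries are polynomials in a list $v$ of random covectors. Then the rank of $M(v)$ is almost surely constant, and is at least the rank of $M(v^*)$ for any list $v^*$ of product covectors.
\end{fact}
\begin{proof}
Each minor is a polynomial in the underlying Gaussian variables, so it vanishes identically or is almost surely non-zero. Every list of product covectors arises from some value of these variables.
\end{proof}

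In particular, $R$ is well defined in each model, and the covectors of each constraint are almost surely linearly independent.

Let $\K_W\subseteq\Hi_W$ be the space of states satisfying all constraints inside $W$. Thus $\K_\emptyset=\C$ and $\K_{[n]}=\K$. Contractions on disjoint sets commute. Hence a list $w=(w_1,\dots,w_\ell)$ of covectors on $S\subseteq W$ defines a linear map
\[
T_w:\K_W\to\K_{W\setminus S}^{\oplus\ell},\qquad \psi\mapsto(w_1\hook\psi,\dots,w_\ell\hook\psi).
\]

\subsection{The independence polynomial}

Let $I_W$ be the independence polynomial of the constraints inside $W$. At most one constraint in a disjoint family contains a given $j\in W$, so
\begin{equation}\label{eq:Irec}
I_W(p)=I_{W-j}(p)-\sum_{c\in C(W,j)}p_c\,I_{W\setminus S_c}(p).
\end{equation}
Suppose that $I_U(p)>0$ for all $U\subsetneq W$. Put $Q_p(W,\emptyset)=1$, and put $Q_p(W,S)=I_W(p)/I_{W\setminus S}(p)$ for non-empty $S\subseteq W$. Then \eqref{eq:Irec} gives, for every $j\in S$,
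\begin{equation}\label{eq:Qrec}
Q_p(W,S)=\Big(1-\sum_{c\in C(W,j)}\frac{p_c}{Q_p(W-j,S_c-j)}\Big)\,Q_p(W-j,S-j).
\end{equation}
The first factor on the right is $Q_p(W,\{j\})$. Note also that $Q_p(W,W)=I_W(p)$.

\begin{lemma}\label{lem:mono}
Suppose that $I_U(p)>0$ for all $U\subseteq W$, and let $0\le p'\le p$. Then for all $S\subseteq U\subseteq W$ we have $I_U(p')>0$ and
\[
0<Q_p(U,S)\le Q_{p'}(U,S)\le1.
\]
Consequently, $p\in\Sh$ if and only if $I_W(p)>0$ for all $W\subseteq[n]$. The region $\Sh$ is closed under decreasing coordinates, and on it each $I_W$ is non-increasing with values in $(0,1]$.
\end{lemma}
\begin{proof}
Induct on $|U|$. In \eqref{eq:Qrec}, passing from $p$ to $p'$ does not increase the numerators and does not decrease the denominators. So both factors lie in $(0,1]$ and do not decrease. Taking $S=U$ gives $I_U(p')>0$. For the consequences, note that $I_W(p)$ is the value of $I$ after the coordinates of the constraints not inside $W$ are set to zero.
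\end{proof}

\begin{lemma}\label{lem:Iplus}
The function $I^+$ has the following properties.
\begin{enumerate}[(a)]
\item As a function of one coordinate $z=p_c\ge0$, with the others fixed, $I^+$ equals $\max\{0,A-Bz\}$ for some $A,B\in[0,1]$. In particular, it is non-increasing and $1$-Lipschitz in each coordinate.
\item For $\eta\in[0,1)$, we have $I^+((1-\eta)p)\le I^+(p)+\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p^0$ be $p$ with coordinate $c$ set to zero. If $p^0\notin\Sh$, take $A=B=0$. Otherwise $I(p)=A-Bz$, where $A=I(p^0)$ and $B=I_{[n]\setminus S_c}(p^0)$ lie in $(0,1]$. It remains to show that $p\in\Sh$ when $z<A/B$. If $S_c\not\subseteq W$, then $I_W(p)=I_W(p^0)>0$. If $S_c\subseteq W$, then
\[
I_W(p)=I_{W\setminus S_c}(p^0)\,\big(Q_{p^0}(W,S_c)-z\big).
\]
Restricting to $W$ amounts to setting coordinates to zero, so Lemma~\ref{lem:mono} gives $Q_{p^0}(W,S_c)\ge Q_{p^0}([n],S_c)=A/B$. Hence $I_W(p)>0$.

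(b) First let $u\in\Sh$, and let $u^{<c}$ be $u$ with coordinates $c,\dots,m$ set to zero. Restoring the coordinates one at a time, and using Lemma~\ref{lem:mono}, we get
\[
1-I(u)=\sum_c u_c\,I_{[n]\setminus S_c}(u^{<c})\ \ge\ \sum_c u_c\,I_{[n]\setminus S_c}(u)=-\sum_c u_c\,\partial_cI(u).
\]
Now put $f(s)=1-I^+(sp)$, which is continuous by (a). The set of $s\ge0$ with $sp\in\Sh$ is an interval $[0,s_0)$, where $s_0$ may be infinite. On this interval the last display says that $sf'(s)\le f(s)$, and beyond it $f=1$. So $f(s)/s$ is non-increasing on $(0,\infty)$. Thus $f(1-\eta)\ge(1-\eta)f(1)\ge f(1)-\eta$.
\end{proof}

\section{The integer recursion}\label{sec:recursion}

We now define integer versions of $D_S\,Q_r(W,S)$, by induction on $|W|$.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\begin{center}\textbf{\large Recursion 1: Counting contractions}\end{center}
\textbf{Input:} An instance, and sets $S\subseteq W\subseteq[n]$.
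\begin{enumerate}
\item For $j\in W$ and $c\in C(W,j)$, write $\mu_c=\mu(W-j,S_c-j)$ and $\nu_c=\nu(W-j,S_c-j)$. Set
\[
x(W,j)=d_j-\sum_{c\in C(W,j)}\Big\lceil\frac{\rho_c}{\mu_c}\Big\rceil,\qquad
y(W,j)=d_j-\sum_{c\in C(W,j)}\Big\lfloor\frac{\rho_c}{\nu_c}\Big\rfloor .
\]
If some $\mu_c$ is zero, set $x(W,j)=-\infty$. If some $\nu_c$ is zero, set $y(W,j)=-\infty$.
\item If $S=\emptyset$, set $\mu(W,S)=\nu(W,S)=1$. Otherwise let $j=\min S$, and set
\begin{align*}
\mu(W,S)&=\max\{0,x(W,j)\}\cdot\mu(W-j,S-j),\\
\nu(W,S)&=\max\{0,y(W,j)\}\cdot\nu(W-j,S-j).
\end{align*}
\end{enumerate}
}}
\end{center}

\begin{prop}[Correctness of Recursion 1]\label{prop:contract}
Almost surely, the following hold for all $S\subseteq W\subseteq[n]$.
\begin{enumerate}[(a)]
\item There is a list $w$ of $\nu(W,S)$ product covectors on $S$ for which $T_w$ is injective on $\K_W$.
\item There is a list $w$ of $\mu(W,S)$ product covectors on $S$ for which $T_w$ maps $\K_W$ onto $\K_{W\setminus S}^{\oplus\mu(W,S)}$.
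\item If $j\in W$ and $x(W,j)\ge0$, then
\[
\dim\K_W=d_j\dim\K_{W-j}-\sum_{c\in C(W,j)}\rho_c\dim\K_{W\setminus S_c}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $|W|$. If $S=\emptyset$, then (a) and (b) hold with the single scalar $w_1=1$. So let $S\ne\emptyset$ and $j=\min S$. Condition on the covectors of the constraints inside $W-j$. By induction we may assume that (a) and (b) hold for $W-j$ and all of its subsets $S'$ in place of $S$.

Let $v$ be the list of covectors of the constraints in $C(W,j)$. It is independent of everything we have conditioned on. Contracting with these covectors gives a map
\[
\Phi_v:\ \C^{d_j}\otimes\K_{W-j}\ \longrightarrow\bigoplus_{c\in C(W,j)}\K_{W\setminus S_c}^{\oplus\rho_c},
\]
whose kernel is $\K_W$. For a list $w$ of $\ell$ covectors on $S$, append the contractions with $w$ to obtain
\[
\Psi_{v,w}:\ \C^{d_j}\otimes\K_{W-j}\ \longrightarrow\ \Big(\bigoplus_{c\in C(W,j)}\K_{W\setminus S_c}^{\oplus\rho_c}\Big)\oplus\K_{W\setminus S}^{\oplus\ell}.
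\]
If $\Psi_{v,w}$ is injective, then $T_w$ is injective on $\ker\Phi_v=\K_W$. If $\Psi_{v,w}$ is surjective, then so are $\Phi_v$ and the restriction of $T_w$ to $\K_W$. The domain and codomain of $\Psi_{v,w}$ do not depend on $v$, and its matrix entries are polynomials in $v$. By Fact~\ref{fact:generic}, it therefore suffices to find lists $v^*$ and $w$ of product covectors for which $\Psi_{v^*,w}$ is injective or surjective, as required.

Write an element of the domain as $\psi=\sum_{a=1}^{d_j}e_a\otimes\psi_a$ with $\psi_a\in\K_{W-j}$. We will use the identity $(e_a^*\otimes u)\hook\psi=u\hook\psi_a$.

\emph{Proof of (a).} If some $\nu_c$ is zero, then $\K_{W-j}$ injects into the zero space, so $\K_W=\{0\}$ and there is nothing to prove. Otherwise, partition $[d_j]$ into sets $B_c$, for $c\in C(W,j)$, and one further set $B$, such that
\[
|B_c|\le\lfloor\rho_c/\nu_c\rfloor,\qquad |B|=\max\{0,y(W,j)\}.
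\]
By induction, there is a list $u^c$ of $\nu_c$ product covectors on $S_c-j$ that is injective on $\K_{W-j}$. There is likewise an injective list $u$ of $\nu(W-j,S-j)$ product covectors on $S-j$.

Give constraint $c$ the covectors $e_a^*\otimes u^c_i$, for all $a\in B_c$ and all $i$. There are at most $\rho_c$ of these, and we pad the list with zeros. This defines $v^*$. Let $w$ consist of the covectors $e_a^*\otimes u_i$ for $a\in B$ and all $i$; it has length $\nu(W,S)$. If $\Psi_{v^*,w}\psi=0$, then each $\psi_a$ is annihilated by an injective list. Hence $\psi=0$.

\emph{Proof of (b).} If $x(W,j)<0$, then $\mu(W,S)=0$ and there is nothing to prove. Otherwise, partition $[d_j]$ into sets $B_c$ and $B$ with
\[
|B_c|=\lceil\rho_c/\mu_c\rceil,\qquad |B|=x(W,j).
\]
This time let $u^c$ and $u$ be the surjective lists given by induction, of lengths $\mu_c$ and $\mu(W-j,S-j)$. There are at least $\rho_c$ covectors $e_a^*\otimes u_i^c$ with $a\in B_c$, and we give any $\rho_c$ of them to constraint $c$. Define $w$ from $B$ and $u$ as before; it has length $\mu(W,S)$. Then $\Psi_{v^*,w}$ is a direct sum, over $a\in[d_j]$, of maps applied to the separate components $\psi_a$. Each of these is a surjection followed by a coordinate projection. Hence $\Psi_{v^*,w}$ is surjective.

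\emph{Proof of (c).} The proof of (b), with $S=\{j\}$, shows that $\Phi_v$ is almost surely surjective when $x(W,j)\ge0$. Now apply the rank--nullity theorem.
\end{proof}

\begin{cor}\label{cor:rec}
Almost surely, $\dim\K_W\le\nu(W,W)$ for every $W$. If $x(W,\min W)\ge0$ for every non-empty $W$, then $R=I(r)$.
\end{cor}
\begin{proof}
The first claim is Proposition~\ref{prop:contract}(a) with $S=W$. For the second, divide the identity in Proposition~\ref{prop:contract}(c) by $D_W$. The numbers $\dim\K_W/D_W$ then satisfy the recursion \eqref{eq:Irec} with $p=r$, and they start from the value $1$ at $W=\emptyset$.
\end{proof}

\section{Proof of the genericity guarantees}\label{sec:proofs}

\subsection{Absorbing the rounding errors}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
When $W$, $j$ and $p$ are understood, we abbreviate $Q_c=Q_p(W-j,S_c-j)$. Note that $\rho_c=r_cd_jD_{S_c-j}$ and $1/d_j\le\theta_c$ for $c\in C(W,j)$.

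\emph{Part (a).} The lower bound is \eqref{eq:shearer}. For the upper bound, let $p=(r-\theta)_+$. We claim that if $I_U(p)>0$ for all $U\subsetneq W$, then
\begin{equation}\label{eq:nu}
\nu(W,S)\le D_S\max\{0,Q_p(W,S)\}\qquad\text{for all }S\subseteq W.
\end{equation}
Induct on $|W|$. The case $S=\emptyset$ is immediate, so let $j=\min S$. We may assume that every $\nu_c$ is positive, since otherwise $\nu(W,S)=0$. By Lemma~\ref{lem:mono} and induction, $0<Q_c\le1$ and $\nu_c\le D_{S_c-j}Q_c$. Hence
\[
\Big\lfloor\frac{\rho_c}{\nu_c}\Big\rfloor\ \ge\ \max\Big\{0,\ \frac{d_jr_c}{Q_c}-1\Big\}
\ =\ \frac{d_j}{Q_c}\max\Big\{0,\ r_c-\frac{Q_c}{d_j}\Big\}\ \ge\ \frac{d_jp_c}{Q_c}.
\]
By \eqref{eq:Qrec}, this gives $y(W,j)\le d_jQ_p(W,\{j\})$. Multiplying the positive parts by the inductive bound $\nu(W-j,S-j)\le D_{S-j}Q_p(W-j,S-j)$ proves \eqref{eq:nu}.

If $p\in\Sh$, then Corollary~\ref{cor:rec} and \eqref{eq:nu} give $\dim\K\le D_{[n]}I(p)$. If $p\notin\Sh$, Lemma~\ref{lem:mono} provides an inclusion-minimal $W$ with $I_W(p)\le0$. Then $\nu(W,W)=0$, so $\K_W=\{0\}$. Since $\K\subseteq\K_W\otimes\Hi_{[n]\setminus W}$, we get $R=0$.

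\emph{Part (b).} Let $p=r+\theta\in\Sh$. We show by induction on $|W|$ that, for all $j\in W$ and $S\subseteq W$,
\[
x(W,j)\ge d_jQ_p(W,\{j\}),\qquad \mu(W,S)\ge D_SQ_p(W,S).
\]
By induction $\mu_c\ge D_{S_c-j}Q_c>0$. Since $Q_c\le1$,
\[
\Big\lceil\frac{\rho_c}{\mu_c}\Big\rceil\ \le\ \frac{d_jr_c}{Q_c}+1\ \le\ \frac{d_j(r_c+1/d_j)}{Q_c}\ \le\ \frac{d_jp_c}{Q_c}.
\]
This proves the first inequality, and the second follows from \eqref{eq:Qrec}. In particular every $x(W,j)$ is positive, so $R=I(r)$ by Corollary~\ref{cor:rec}.
\end{proof}

\subsection{Averaging over ranks}

We now fix the supports and dimensions, and write $R(\rho)$ to show the dependence on the ranks. The next lemma is an instance of the familiar fact that successive generic conditions have diminishing returns.

\begin{lemma}\label{lem:convex}
The function $R(\rho)$ is convex in each integer coordinate $\rho_c\in\{0,\dots,D_{S_c}\}$. Moreover, $R(\rho)\le\prod_c(1-r_c)$.
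\end{lemma}
\begin{proof}
Let $\K'$ be the ground space of all constraints other than $c$. Draw random covectors $v_1,v_2,\dots$ on $S_c$. Let $L_i\subseteq(\K')^*$ be the span of the coordinates of the map $\psi\mapsto v_i\hook\psi$. By Fact~\ref{fact:generic} and symmetry, the sum of any $\ell$ of the spaces $L_i$ almost surely has a fixed dimension $g(\ell)$. When $\rho_c=\ell$, the ground space has dimension $\dim\K'-g(\ell)$.

The spaces $L_1+\dots+L_{\ell-1}+L_\ell$ and $L_1+\dots+L_{\ell-1}+L_{\ell+1}$ both have dimension $g(\ell)$. Their sum has dimension $g(\ell+1)$, and their intersection has dimension at least $g(\ell-1)$. Hence $g(\ell+1)+g(\ell-1)\le2g(\ell)$, which proves convexity.

When $\rho_c=D_{S_c}$ the covectors form a basis, so $R=0$. By convexity, raising $\rho_c$ from zero to its given value multiplies $R$ by at most $1-r_c$. Apply this to each constraint in turn.
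\end{proof}

For $\rho_c=1$, the last step says that a generic contraction retains at least a $1/D_{S_c}$ fraction of the dimension. This is the non-symmetric form of~\cite[Lemma 17]{JLV23}, and the product bound also appears in~\cite{LMSS10,BMR10}. The next proof averages over a much shorter list of covectors than a full basis.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
The lower bound is \eqref{eq:shearer}. We treat the three sufficient conditions in turn.

Theorem~\ref{thm:window}(a) and Lemma~\ref{lem:Iplus}(a) give $R\le I^+(r)+m/d$, which handles the first.

Next, suppose that every non-zero relative rank is at least some $\delta>1/d$. Then $(r-\theta)_+\ge(1-\frac1{d\delta})r$, so Theorem~\ref{thm:window}(a) and Lemma~\ref{lem:Iplus} give
\begin{equation}\label{eq:delta}
R\le I^+(r)+\frac1{d\delta}.
\end{equation}
Taking $\delta=r_{\min}$ handles the second condition.

Finally, suppose that $d\ge12\eps^{-3}\ln(1/\eps)$, and let $\Lambda=\sum_cr_c$. If $\Lambda\ge\ln(1/\eps)$, then $R\le e^{-\Lambda}\le\eps$ by Lemma~\ref{lem:convex}. So assume that $\Lambda<\ln(1/\eps)$. Put $\delta=2/(\eps d)$, which satisfies $1/d<\delta\le1$.

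Define independent random ranks $\tilde\rho_c$ as follows. If $r_c\ge\delta$, let $\tilde\rho_c=\rho_c$. If $r_c<\delta$, let $\lambda_c=\lceil\delta D_{S_c}\rceil$, so that $\rho_c\le\lambda_c\le D_{S_c}$, and let
\[
\tilde\rho_c=\begin{cases}\lambda_c&\text{with probability }\rho_c/\lambda_c,\\ 0&\text{otherwise.}\end{cases}
\]
The relative ranks $\tilde r_c=\tilde\rho_c/D_{S_c}$ have mean $r_c$, and each is either zero or at least $\delta$. Apply Lemma~\ref{lem:convex} to one coordinate at a time, and then apply \eqref{eq:delta} to each outcome. This gives
\begin{equation}\label{eq:sparse}
R(\rho)\ \le\ \E\,R(\tilde\rho)\ \le\ \E\,I^+(\tilde r)+\frac\eps2 .
\end{equation}

It remains to bound $\E\,I^+(\tilde r)$. For a constraint with $r_c<\delta$, we have
\[
\Var(\tilde r_c)\ \le\ r_c\,\frac{\lambda_c}{D_{S_c}}\ \le\ r_c\Big(\delta+\frac1d\Big)\ \le\ \frac{3r_c}{\eps d}.
\]
The other variances are zero, so $\sum_c\Var(\tilde r_c)\le3\Lambda/(\eps d)\le\eps^2/4$.

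By Lemma~\ref{lem:Iplus}(a), the function $(I^+)^2$ has the form $h(z)=\max\{0,A-Bz\}^2$ in each coordinate, with $0\le B\le1$. The derivative of $h$ is $2$-Lipschitz, and therefore
\[
h(z)\le h(z_0)+h'(z_0)(z-z_0)+(z-z_0)^2 .
\]
Replace $r_c$ by $\tilde r_c$, one coordinate at a time. By independence the linear term has mean zero, so each replacement increases the expectation of $(I^+)^2$ by at most $\Var(\tilde r_c)$. Hence
\[
\E\,I^+(\tilde r)\ \le\ \big(\E\,I^+(\tilde r)^2\big)^{1/2}\ \le\ \big(I^+(r)^2+\eps^2/4\big)^{1/2}\ \le\ I^+(r)+\frac\eps2 .
\]
Together with \eqref{eq:sparse}, this completes the proof.
\end{proof}

\section{Application to frustration thresholds}\label{sec:lattice}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
If $r+1/d<p_*(G)$, then Theorem~\ref{thm:window}(b) applies to every finite sub-hypergraph. If $r-1/d>p_*(G)$, then the constant vector $r-1/d$ is outside Shearer's region of some finite sub-hypergraph, and Theorem~\ref{thm:window}(a) applies to it. Adding qudits or constraints to a Hamiltonian with zero ground space leaves the ground space zero.
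\end{proof}

For regular trees, the value of $p_*$ was computed in~\cite{SMLM16}. Our results show that it governs generic Hamiltonians in finite dimension, on trees and on hypergraphs that only look like trees locally.

\begin{cor}
Let $k,t\ge2$ and $p_*=\dfrac{(k-1)^{k-1}}{(t-1)k^k}$. Consider generic projectors of relative rank $r$ on the edges of a finite $k$-uniform hypergraph, with qudits of dimension $d$.
\begin{enumerate}[(a)]
\item If $r<p_*-1/d$ and all degrees are at most $t$, then $R=I(r,\dots,r)>0$.
\item If $r>p_*+1/d$, then $R=0$ for every $t$-regular hypergraph of sufficiently large girth.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Let $p=r+1/d<p_*$, viewed as a constant vector. We show by induction on $|W|$ that $I_W(p)>0$, and that $Q_p(W,S)\ge(1-1/k)^{|S|}$ whenever each qudit of $S$ lies in at most $t-1$ constraints inside $W$. Each pair $(W-j,S_c-j)$ in \eqref{eq:Qrec} satisfies this hypothesis, because $c$ is not inside $W-j$. So the first factor in \eqref{eq:Qrec} is at least
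\[
1-\frac{|C(W,j)|}{(t-1)k}\cdot\frac p{p_*}.
\]
This is positive since $|C(W,j)|\le t\le(t-1)k$, and it is at least $1-1/k$ when $|C(W,j)|\le t-1$. The induction follows. Hence $p\in\Sh$, and Theorem~\ref{thm:window}(b) applies.

(b) Let $p=r-1/d>p_*$. Let $G_0$ be a single root qudit. Let $G_{L+1}$ have a new root lying in $t-1$ constraints, each of which also contains the roots of $k-1$ fresh copies of $G_L$. Suppose that $p$ lies in Shearer's region of every $G_L$. Then the numbers $u_L=Q_p(G_L,\{\mathrm{root}\})\in(0,1]$ satisfy $u_{L+1}=1-(t-1)p/u_L^{k-1}$. Since $u^{k-1}(1-u)\le(t-1)p_*$ on $[0,1]$, we get
\[
u_L-u_{L+1}=\frac{(t-1)p-u_L^{k-1}(1-u_L)}{u_L^{k-1}}\ \ge\ (t-1)(p-p_*)
\]
for all $L$, which is impossible. So some $G_L$ has $R=0$, by Theorem~\ref{thm:window}(a). Every $t$-regular hypergraph of sufficiently large girth contains $G_L$.
\end{proof}

\section{Application to counting ground states}\label{sec:count}

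\begin{proof}[Proof of Corollary~\ref{cor:small}]
Discard the constraints of rank zero. Call a pair $S\subseteq W$ \emph{exposed} if each qudit of $S$ lies in some constraint that is not inside $W$. For $c\in C(W,j)$, the pair $(W-j,S_c-j)$ is exposed, because of $c$ itself.

We show by induction on $|W|$ that $x(W,j)\ge0$ for all $j\in W$, and that $\mu(W,S)\ge1$ for exposed pairs. By induction every $\mu_c$ is at least $1$, so
\[
x(W,j)\ge d_j-\sum_{c\in C(W,j)}\rho_c\ge0 .
\]
If $(W,S)$ is exposed and $j\in S$, then the sum omits a constraint containing $j$, so $x(W,j)\ge1$. The pair $(W-j,S-j)$ is also exposed, and hence $\mu(W,S)\ge1$. Now apply Corollary~\ref{cor:rec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Counting perfect matchings in a $3$-regular bipartite graph $\Gamma$ is \#P-hard~\cite{DL92}. We use a standard interpolation. Let $\Gamma$ have $N$ vertices, and let $M_i$ be its number of matchings with $i$ edges. Form $\Gamma_\ell$ by attaching to each vertex a pendant path with $\ell$ new vertices. This graph has maximum degree at most $4$, so Corollary~\ref{cor:small} gives $\dim\K=4^{N(\ell+1)}I(1/16,\dots,1/16)$.

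Let $P_\ell$ be the value of this independence polynomial for a path with $\ell$ vertices. Then $P_0=P_1=1$ and $P_{\ell+1}=P_\ell-P_{\ell-1}/16$. Grouping the matchings of $\Gamma_\ell$ by their restriction to $\Gamma$ gives
\[
\frac{\dim\K}{4^{N(\ell+1)}}=P_{\ell+1}^N\sum_{i=0}^{N/2}M_i\Big(-\frac{P_\ell^2}{16P_{\ell+1}^2}\Big)^i .
\]
The ratios $u_\ell=P_{\ell+1}/P_\ell$ satisfy $u_0=1$ and $u_\ell=1-1/(16u_{\ell-1})$. By induction, they exceed $1/2$ and are strictly decreasing. The values $\ell=0,\dots,N/2$ therefore evaluate $\sum_iM_iz^i$ at $N/2+1$ distinct rational points of polynomial bit length. Interpolation recovers $M_{N/2}$.
\end{proof}

Approximation is easier. For fixed $\alpha>0$, Harvey, Srivastava and Vondr\'ak~\cite{HSV18} give a deterministic fully polynomial-time approximation scheme for $I(p)$ when $(1+\alpha)p\in\Sh$ and each constraint meets a bounded number of others. If $r+\theta\in\Sh$, then this slack condition holds for $p=r$ with $\alpha=1/\max_jd_j$. By Theorem~\ref{thm:window}(b), their scheme approximates the generic degeneracy of all such instances of bounded locality, degree and local dimension.

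\appendix
\section{Examples showing the limits of the bounds}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
All the examples are stars. There is a central qudit $V=\C^d$, there are $N$ leaves of dimension $d$, and one constraint joins the centre to each leaf. Here $I(p)=1-\sum_cp_c$, and $\Sh$ is the set where this is positive. Let $0\le\theta'<1/d-2/d^2$.

\emph{The shift in Theorem~\ref{thm:window}(a).} Give each constraint rank $d-1$, so $r_c=1/d-1/d^2$. Fix any non-zero state of the centre. Each constraint then imposes at most $d-1$ linear conditions on its leaf, and these have a non-zero solution. So $R>0$ for every $N$. However, $r_c-\theta'>0$, and hence $r-\theta'\notin\Sh$ when $N$ is large.

For the remaining examples, give each constraint rank one. A generic covector is a non-degenerate pairing between the centre and a leaf, so we may identify each leaf with $V^*$. Then $\K$ is the kernel of the map
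\[
\Phi:V\otimes(V^*)^{\otimes N}\to\big((V^*)^{\otimes(N-1)}\big)^{\oplus N},
\]
whose $i$-th component contracts $V$ with the $i$-th copy of $V^*$.

\emph{The shift in Theorem~\ref{thm:window}(b).} Let $N=d+1$. For $z\in V$ and $f_1,\dots,f_{d+1}\in V^*$, the expression
\[
\sum_{i=1}^{d+1}(-1)^i f_i(z)\det(f_1,\dots,\widehat{f_i},\dots,f_{d+1})
\]
is alternating in $d+1$ vectors of a $d$-dimensional space, so it vanishes. Thus a non-zero functional annihilates the image of $\Phi$, and $R>1-N/d^2=I(r)$. On the other hand, $1/d^2+\theta'<1/d-1/d^2<1/(d+1)$, so $r+\theta'\in\Sh$. This proves (a). The same example shows that the degree condition in Corollary~\ref{cor:small} cannot be relaxed by one.

\emph{The additive error.} Let $N=d^2$, so that $I^+(r)=0$. We use standard facts about representations of $GL(V)$ and tableaux~\cite{Ful97}. By Schur--Weyl duality, $(V^*)^{\otimes N}$ is the direct sum of $f^\lambda$ copies of the Schur module $\mathbb S_\lambda(V^*)$, over partitions $\lambda$ of $N$ with at most $d$ rows. Here $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

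If $\lambda$ has fewer than $d$ rows, then $V\otimes\mathbb S_\lambda(V^*)$ contains the irreducible module of highest weight $(1,-\lambda_{d-1},\dots,-\lambda_1)$. By Weyl's dimension formula, its dimension is at least that of $\mathbb S_\lambda(V^*)$. No weight of $(V^*)^{\otimes(N-1)}$ has a positive coordinate, and $\Phi$ is equivariant, so this module lies in $\K$. Therefore
\[
\dim\K\ \ge\sum_{\lambda:\ \lambda_d=0}f^\lambda\dim\mathbb S_\lambda(V^*).
\]
By the Robinson--Schensted correspondence, the right side counts the words in $[d]^N$ with no strictly decreasing subsequence of length $d$. The only possible such subsequence is $d,d-1,\dots,1$. When we search for it greedily in a uniformly random word, each letter advances the search with probability $1/d$. Hence
\[
R\ \ge\ \frac1d\,\Pr\big[\mathrm{Bin}(d^2,1/d)<d\big]=\frac{1/2-o(1)}d
\]
by the central limit theorem. This proves (b).
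\end{proof}

\end{document}
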